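\documentclass[aps,prl,twocolumn,amsmath,amssymb]{revtex4}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\KL}{\mathrm{KL}}

\begin{document}

\title{Composable key distribution from the monogamy of Bell's inequality violations, and its limits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that monogamy of CHSH violations, without no-signaling, gives composable security of quantum key distribution against joint attacks on devices with memory, provided that the eavesdropper measures before the public discussion. For the monogamy relation of no-signaling theories the critical value of the CHSH protocol drops from 0.881, which was known for individual attacks and exceeds the Tsirelson bound, to 0.845. If the relation protects both honest parties it is exactly $5/6$, and with one more measurement any nontrivial monogamy suffices. The condition on timing cannot be removed. We construct a theory that obeys the no-signaling monogamy relation for all local procedures and in which an eavesdropper who waits breaks every quantum protocol. This disproves the conjecture that monogamy alone implies universally composable security.
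\end{abstract}
\maketitle

The security of quantum key distribution (QKD) does not need the whole of quantum mechanics. It follows from a Bell violation and the no-signaling principle \cite{BHK}, even in the universally composable sense \cite{UC}. Paw{\l}owski proposed to replace no-signaling by one of its consequences, the monogamy of Bell violations. He analyzed individual attacks and conjectured that monogamy also implies composable security \cite{Paw}. Hwang and Gittsovich then noticed that his proof requires the eavesdropper's outcome to be binary \cite{HG}. After the correction \cite{Reply}, the monogamy of no-signaling theories certifies a key only for CHSH values above 0.881, which no quantum state reaches. Later work therefore used a stronger monogamy, derived from information causality, and obtained 0.8471, again for individual attacks \cite{IC}. In this paper we weaken the corrected condition for every monogamy relation, far enough to bring the no-signaling one within quantum reach. We prove composable security against all joint attacks in which the eavesdropper measures before the public discussion, the restriction used for quantum and no-signaling adversaries in \cite{PMLA}. We then show that our critical values for the CHSH protocol are optimal or nearly so, and that without the restriction the conjecture is false.

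{\it Monogamy relations} - We use the notation of \cite{Paw}. Alice, Bob and Eve are $\cA,\cB,\cE$, their settings are $a,b,e$ and their binary outcomes are $A,B,E$. The CHSH value \cite{CHSH} is
\begin{equation}
\beta(\cA,\cB)=\frac14\sum_{a,b=0}^1P(A\oplus B=ab|a,b).
\end{equation}
Quantum mechanics allows at most the Tsirelson bound $\beta_Q=\frac12+\frac1{2\sqrt2}\approx0.854$. A monogamy relation is an inequality
\begin{equation}\label{mon}
\beta(\cA,\cE)\le f(\beta(\cA,\cB)),
\end{equation}
valid for every procedure of Eve. We take $f\ge\frac12$ continuous and non-increasing, and extend it by constants outside its domain. The main examples are NS-monogamy \cite{Toner} and QM-monogamy \cite{TV},
\begin{equation}
f_{NS}(\beta)=\tfrac32-\beta,\quad
f_{QM}(\beta)=\tfrac12+\sqrt{\tfrac18-(\beta-\tfrac12)^2}.
\end{equation}

We consider three variants of the measurements. The settings are always uniform and independent, and those rounds which can contribute to the key are called key rounds.

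(I) This is the CHSH protocol \cite{AGM}, with $a,b\in\{0,1\}$. Key rounds have $a=0$. We assume only (\ref{mon}), as in \cite{Paw,Reply}, with $\beta(\cA,\cE)$ averaged over $b$.

(II) The measurements are the same, and key rounds have $a=b=0$. We assume that $f$ bounds both $\beta(\cA,\cE)$ and $\beta(\cB,\cE)$, for each setting of the remaining party.

(III) Bob has a third setting $b=2$, as in \cite{AMP}, and key rounds have $a=0$, $b=2$. We assume (\ref{mon}) for each setting of Bob.

Let $p$ be the probability of a key round, and put $X=(-1)^A$, $Y=(-1)^B$. Honest devices produce independent records $R=(a,b,A,B)$ with a known distribution $\pi$. Its CHSH value is $\beta$, and in key rounds it has $\langle XY\rangle=c>0$. We write
\begin{equation}
D=4f(\beta)-2.
\end{equation}

An attack on $n$ rounds is a joint distribution of the records $\mathbf R=(R_1,\dots,R_n)$ and of Eve's classical data $G$. The alphabet of $G$ is finite but arbitrarily large. The devices may have memory and may signal to each other and to Eve. She may measure all her systems jointly, but she does so before the public discussion.

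If Eve's answer in the CHSH game ignores $e$, she wins half of the games with $a=1$. Her score is then decided by the key rounds. So for a string $E_1,\dots,E_n$ computed from $G$, the observed CHSH values are
\begin{align}
\hat\beta(\cA,\cE)&=\frac12+\frac1{4pn}\sum_{i\ \mathrm{key}}X_i(-1)^{E_i},\label{hat}\\
\hat\beta(\cA,\cB)&=\frac{\#\{i:b_i\ne2,\ A_i\oplus B_i=a_ib_i\}}{nP(b\neq2)}.
\end{align}
Our only assumption on the attack is that these values are monogamous. For every $\eta>0$ there is $\delta>0$ such that, for large $n$ and every such string,
\begin{equation}\label{M}
P\big[\hat\beta(\cA,\cE)>f(\hat\beta(\cA,\cB))+\eta\big]\le e^{-\delta n}.
\end{equation}
In variant II we assume the same for $\hat\beta(\cB,\cE)$.

For independent identical rounds, (\ref{M}) follows from (\ref{mon}) by Hoeffding's inequality. This covers the attacks of \cite{Paw,Reply}, where Eve's input is the announced $a$. Indeed, she loses nothing by entering 0 in advance, since the rounds with $a=1$ are independent of the key rounds. For concave $f$, Azuma's and Jensen's inequalities give (\ref{M}) whenever (\ref{mon}) holds in each round conditioned on the scores of the earlier rounds. No independence is then needed.

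We use the standard composable criterion \cite{Renner}. A protocol is $\epsilon$-secure if the distribution of both keys, $G$ and the transcript is within variational distance $\epsilon$ of the ideal one. In the latter, unless the protocol aborts, both keys are replaced by the same independent uniform string.

{\it Main result} - Assume (\ref{M}) and
\begin{align}
D&<\frac{4c^2}{1+3c}&&\text{in variants I and III},\label{one}\\
D&<c&&\text{in variant II}.\label{two}
\end{align}
{\it Then there is $r>0$ such that, for large $n$, the protocol below has key length at least $rn$, is $e^{-rn}$-secure, and aborts on honest devices with probability at most $e^{-rn}$.}

For comparison, the condition of \cite{Reply} is $D<1-h(\frac{1+c}2)$, where $h$ is the binary entropy in bits. Since $1-h(\frac{1+c}2)\le c^2<4c^2/(1+3c)$ for $0<c<1$, condition (\ref{one}) is strictly weaker.

The protocol has constants $x,y,\eta,m,\alpha,L$, which are fixed in the proof. Put $N=\lfloor n/(L(m+1))\rfloor$, $M=(m+1)N$, $\ell=\lfloor\alpha N/8\rfloor$ and $q=p(1-cxy)/2$.

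1. Alice announces $M$ independent uniform positions $S_1,\dots,S_M\in\{1,\dots,n\}$. All other rounds are discarded. The records at the first $N$ positions are published. The parties abort if their empirical distribution is farther than $\eta$ from $\pi$.

2. For the other $mN$ draws Alice announces $a$, and in variants II and III Bob announces $b$. Alice flips each $X$ with probability $(1-x)/2$ and Bob flips each $Y$ with probability $(1-y)/2$. Call the results $\tilde X,\tilde Y$.

3. These draws are split into $N$ blocks of length $m$. If a block contains only key rounds, Alice picks a random $K=\pm1$ and announces $T_j=K\tilde X_j$, $j=1,\dots,m$. Bob announces whether all $T_j\tilde Y_j$ are equal, and if so calls their value $K'$. In every other case both set $K=K'=0$. This gives strings $\mathbf K,\mathbf K'$ of length $N$.

4. Alice sends an $\ell$-bit two-universal hash of $\mathbf K$. Bob looks for a string with this hash that differs from $\mathbf K'$ in at most $2q^mN$ signs, and aborts if there is none. A second $\ell$-bit two-universal hash gives the final key.

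Step 3 is Maurer's advantage distillation \cite{Maurer}. Noisy preprocessing is due to \cite{KGR}, and its combination with step 3 was studied for quantum adversaries in \cite{BA}. Here both parties add noise, it is strong, and its two strengths are tuned separately.

We begin with an individual attack. The draws are independent, each has distribution $\pi$, and Eve holds one symbol $\lambda$ per draw. Let $u_\lambda,v_\lambda,c_\lambda$ be the means of $X,Y,XY$ in a key round given $\lambda$. A bar denotes the average over $\lambda$ in key rounds, so $\overline{c_\lambda}=c$. Eve can answer with the sign of $u_\lambda$, so monogamy gives $\overline{|u_\lambda|}\le D$. In variant II also $\overline{|v_\lambda|}\le D$.

We claim that there are $\xi,\zeta>0$, depending only on $c$, for which
\begin{equation}\label{Gam}
\Gamma=2\xi\zeta c-\tfrac12\overline{(\xi u_\lambda+\zeta v_\lambda)^2}
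\end{equation}
is bounded below by a positive constant. In variant II take $\xi=\zeta=1$. Then $(u+v)^2\le2|u|+2|v|$ gives $\Gamma\ge2(c-D)$. In the other variants put $s=\max\{|v_\lambda|-|u_\lambda|,0\}$. We have $s\le|u_\lambda-v_\lambda|\le1-c_\lambda$ and $|u_\lambda|+s\le1$. By the Cauchy-Schwarz inequality,
\begin{align}
(\xi u_\lambda+\zeta v_\lambda)^2&\le\big[(\xi+\zeta)|u_\lambda|+\zeta s\big]^2\nonumber\\
&\le(\xi+\zeta)^2|u_\lambda|+\zeta^2(1-c_\lambda).
\end{align}
With $\xi=1+c$ and $\zeta=2c$ this yields
\begin{equation}
\Gamma\ge\tfrac12(1+3c)\big[4c^2-(1+3c)D\big]>0.
\end{equation}

Now let $x=\tau\xi$ and $y=\tau\zeta$ with $\tau$ small. The probability that a draw is a key round with symbol $\lambda$ and $\tilde X=\tilde Y=\pm1$ is
\begin{equation}
P_\pm(\lambda)=\frac p4P(\lambda|\mathrm{key})\big[1+xyc_\lambda\pm(xu_\lambda+yv_\lambda)\big].
\end{equation}
The probability of a key round with $\tilde X\neq\tilde Y$ is $q$. As in \cite{GGK}, we compare it with the overlap $F=2\sum_\lambda\sqrt{P_+P_-}$. Expanding the root gives
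\begin{equation}\label{F}
F-q=\frac p2\big[\tau^2\Gamma+O(\tau^4)\big],
\end{equation}
uniformly in the attack. Fix $\tau$ so small that all $\theta_\lambda=\frac12\ln(P_+/P_-)$ lie in $[-1,1]$ and that $F\ge F_1$ for some constant $F_1>q$. Fix also $F_0$ with $q<F_0<F_1$. These bounds are continuous in the key-round probability, in $c$ and in $D$. Hence $F\ge F_0$ still holds if these three numbers are slightly perturbed.

In a block of key rounds, the probability of given $T_j,\lambda_j$ together with $K=K'=k$ is $\frac12\prod_jP_{kT_j}(\lambda_j)$. Eve's guess of $K$ is wrong for at least one $k=\pm1$. Her error probability is therefore at least
\begin{align}
&\frac12\sum_{\lambda_1,\dots,\lambda_m}\prod_j\sqrt{P_+(\lambda_j)P_-(\lambda_j)}
\sum_{T_1,\dots,T_m}e^{-|\sum_jT_j\theta_{\lambda_j}|}\nonumber\\
&\qquad\ge\tfrac12F_0^me^{-\sqrt m}=:\alpha.
\end{align}
Here we used Jensen's inequality and the fact that the mean of $|\sum_jT_j\theta_{\lambda_j}|$ over uniform signs is at most $\sqrt m$. The blocks are independent, so after step 3
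\begin{equation}\label{guess}
P(\text{Eve guesses }\mathbf K)\le e^{-\alpha N}.
\end{equation}
On honest devices $K\ne K'$ has probability $q^m$. Since $q<F_0$, we can fix $m$ so large that $2q^m<\frac12$ and $h(2q^m)\le\alpha/16$.

{\it Generalization to joint attacks} - We now show that step 1 reduces every attack obeying (\ref{M}) to individual ones. Sandfuchs and Renner recently used sampling to remove memory effects for quantum devices that produce entropy in every round \cite{SR}. We have only the frequency bound (\ref{M}), and we argue differently. The proof combines a change of measure \cite{TW} with the idea that a little extra information makes variables nearly independent \cite{pin}. Entropies are in nats from now on, and $d\le24$ is the number of values of a record.

Let $\mathsf T$ be the set of strings $\mathbf R$ whose empirical distribution is within $2\eta$ of $\pi$. Let $\mathsf C$ be the set of distributions of a pair $(R,E)$ with two properties. The marginal of $R$ is within $2\eta$ of $\pi$, and the score (\ref{hat}) is at most $f(\beta-3\eta)+\eta$. In variant II this applies to both scores. The set $\mathsf C$ is convex. For a string $(E_i)$, call it a {\it violation} if $\mathbf R\in\mathsf T$ and the empirical distribution of the pairs $(R_i,E_i)$ is outside $\mathsf C$. By (\ref{M}), after decreasing $\delta$, a violation has probability at most $e^{-\delta n}$ for any string computed from $G$.

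A list $\nu=(\nu_1,\dots,\nu_n)$ of distributions of a record defines an individual attack. In each draw a position $S$ is uniform, the record has distribution $\nu_S$, and Eve holds $\lambda=S$. Let $\nu^M$ be the distribution of $M$ independent such draws. Call $\nu$ {\it admissible} if for every fixed string $(E_i)$ the distribution of $(R,E_S)$ is within $\eta$ of $\mathsf C$. As $\eta\to0$, the key-round probability, the correlation and the bound on Eve's bias of an admissible attack tend uniformly to $p$, $c$ and $D$. We fix $\eta$ so that (\ref{guess}) holds for all admissible $\nu$.

Let $\Sigma=(S_k,R_{S_k})_{k\le M}$ be the real sample. The reduction is the following statement.

{\it For every $\kappa>0$ there are $\gamma>0$ and $L$ with this property, for large $M$ and $n\ge LM$. If $\mathsf F_g$ are sets of samples with $\nu^M(\mathsf F_g)\le e^{-\kappa M}$ for all $g$ and all admissible $\nu$, then}
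\begin{equation}\label{red}
P(\mathbf R\in\mathsf T,\ \Sigma\in\mathsf F_G)\le e^{-\gamma M}.
\end{equation}

Suppose that (\ref{red}) fails for some $\gamma\le\eta/2$. Let $P'$ be $P$ conditioned on the event in (\ref{red}). All entropies and means below refer to $P'$. The relative entropy of $P'$ to $P$ is at most $\gamma M$. With $\mathbf S=(S_k)$ this reads
\begin{equation}\label{cost}
\KL(P'_{G\mathbf R}\|P_{G\mathbf R})+\big[M\ln n-H(\mathbf S|G\mathbf R)\big]\le\gamma M,
\end{equation}
and both terms are nonnegative.

Consider finite random variables $V$ that are jointly distributed with $(G,\mathbf R)$ and determine $G$. Put $\bar H(V)=\frac1n\sum_iH(R_i|V)$. Choose $V$ for which
\begin{equation}\label{pot}
\bar H(V)+\frac\gamma MI(\mathbf R:V|G)
\end{equation}
is within $\gamma$ of its infimum, and take it independent of $\mathbf S$ given $(G,\mathbf R)$. Comparison with the choice $V=G$ gives
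\begin{equation}\label{IV}
I(\mathbf R:V|G)\le M(1+\ln d)/\gamma.
\end{equation}
Let $V_k$ consist of $V$ and the first $k-1$ draws of $\Sigma$. By (\ref{cost}),
$I(\mathbf R:V_k|V)\le I(G\mathbf R:\mathbf S)+M\ln d\le M(1+\ln d)$. Comparison of $V$ with $V_k$ in (\ref{pot}) then gives
\begin{equation}\label{stable}
\bar H(V)-\bar H(V_k)\le\gamma(2+\ln d).
\end{equation}

To smooth a distribution of a record will mean to mix it with the uniform one, which gets weight $\gamma$. Let $\nu^v_i$ be the smoothed distribution of $R_i$ given $V=v$. We bound
\begin{equation}
\Delta=\sum_vP'(v)\,\KL\big(P'_{\Sigma|v}\big\|(\nu^v)^M\big)
\end{equation}
from both sides. By the chain rule, $\Delta$ is the sum over $k$ of
\begin{equation}\label{term}
\ln n-H(S_k|V_k)-\langle\ln\nu^V_{S_k}(R_{S_k})\rangle-H(R_{S_k}|V_kS_k).
\end{equation}
Put $\epsilon_k=\ln n-H(S_k|V\mathbf RS_1\dots S_{k-1})$. Then $\sum_k\epsilon_k\le\gamma M$ by (\ref{cost}), and the first two terms of (\ref{term}) add up to at most $\epsilon_k$.

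Replace $S_k$ by a fresh uniform position. By Pinsker's inequality, this changes the mean of any function of $(V_k,\mathbf R,S_k)$ with values in $[0,\ln(d/\gamma)]$ by at most $t_k=\sqrt{\epsilon_k/2}\,\ln(d/\gamma)$. With $\gamma'=-\ln(1-\gamma)$ we get
\begin{align}
-\langle\ln\nu^V_{S_k}(R_{S_k})\rangle&\le\bar H(V)+\gamma'+t_k,\\
\bar H(V_k)&\le H(R_{S_k}|V_kS_k)+\gamma'+t_k.
\end{align}
For the second line, apply the replacement to minus the logarithm of the smoothed distribution of $R_{S_k}$ given $(V_k,S_k)$, taken uniform on null conditions. After the replacement its mean is a cross entropy, and so is at least $\bar H(V_k)$. Summing over $k$ and using (\ref{stable}),
\begin{equation}\label{up}
\Delta/M\le\gamma(3+\ln d)+2\gamma'+\sqrt{2\gamma}\,\ln(d/\gamma).
\end{equation}
Fix $\gamma$ so that the right side is below $\kappa/2$.

For the lower bound, choose for each inadmissible $\nu^v$ a string $(E_i)$ that witnesses this, and any string for the other $v$. Under the distribution $P_{G\mathbf R}P'_{V|G}$ the chosen string is a randomized function of $G$. A violation thus has probability at most $e^{-\delta n}$. By (\ref{cost}) and (\ref{IV}), the relative entropy of $P'_{G\mathbf RV}$ to this distribution is at most $M[\gamma+(1+\ln d)/\gamma]$. Data processing gives
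\begin{equation}
P'(\text{violation})\le\frac{M[\gamma+(1+\ln d)/\gamma]+\ln2}{\delta n}\le\frac\eta4
\end{equation}
once $L$ is large.

Suppose $P'(\text{violation}|v)\le\eta/2$. Under $P'$ we always have $\mathbf R\in\mathsf T$, so by convexity the mean empirical distribution of $(R_i,E_i)$ given $v$ is within $\eta/2$ of $\mathsf C$. Smoothing moves it by at most $\gamma\le\eta/2$, and turns it into the distribution of $(R,E_S)$ under $\nu^v$. The string is then not a witness, so $\nu^v$ is admissible. By Markov's inequality this happens with probability at least $\frac12$. For such $v$ the set $\mathsf F_g$ has probability 1 under $P'_{\Sigma|v}$ and at most $e^{-\kappa M}$ under $(\nu^v)^M$. Hence $\Delta\ge\kappa M/2$, which contradicts (\ref{up}) and proves (\ref{red}).

We can now finish the proof of the main result. Imagine that steps 2 and 3 are run even if the test fails. Let $\Theta$ consist of $G$ and all announcements of steps 1--3. Call a value of $\mathbf K$ {\it heavy} if its true probability given $\Theta$ exceeds $e^{-\alpha N/2}$. For each $\Theta$ there are at most $e^{\alpha N/2}$ heavy values.

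Let $\phi(g,\Sigma)$ be the probability, over the local coins, that $\mathbf K$ is heavy. For fixed $g$ and admissible $\nu$, the bound (\ref{guess}) shows that the mean of $\phi$ under $\nu^M$ is at most $e^{-\alpha N/2}$. So the sets $\mathsf F_g=\{\phi>e^{-\alpha N/4}\}$ meet the hypothesis of (\ref{red}) with $\kappa=\alpha/(4m+4)$. Therefore
\begin{equation}
P(\mathbf R\in\mathsf T,\ \mathbf K\text{ heavy})\le e^{-\alpha N/4}+e^{-\gamma M}.
\end{equation}
By Hoeffding's inequality, a string outside $\mathsf T$ passes step 1 with exponentially small probability.

Remove these two events and the aborts. What remains has guessing probability at most $P_g=2^\ell e^{-\alpha N/2}$ given $\Theta$ and the first hash. The leftover hash lemma \cite{Renner} bounds its distance from a uniform key by $\frac12\sqrt{2^\ell P_g}$, which is exponentially small. For any attack, Bob accepts a wrong string with probability at most $2^{Nh(2q^m)-\ell}\le2^{1-\alpha N/16}$.

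Finally, given $\mathbf R$, the draws are independent samples from its empirical distribution, which for honest devices concentrates at $\pi$. So, up to an exponentially small probability, the test is passed and fewer than $2q^mN$ blocks are wrong. Since $N$ and $\ell$ are linear in $n$, the main result follows.

{\it Critical values} - For a singlet with white noise and visibility $\mathcal V$ we have $\beta=\frac12+\mathcal V/(2\sqrt2)$. In variants I and II the correlations are isotropic, with $c=2\beta-1$. In variant III we have $c=\mathcal V$. Table \ref{tab} lists the resulting critical values. In variant I with NS-monogamy, $D=2(1-c)$ and (\ref{one}) becomes $5c^2-2c-1>0$, that is
\begin{equation}
\beta>\frac{6+\sqrt6}{10}\approx0.845.
\end{equation}
This is below the Tsirelson bound.

\begin{table}[t]
\caption{Critical values of $\beta(\cA,\cB)$. Decimal values for our results are rounded in the safe direction.}
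\label{tab}
\begin{ruledtabular}
\begin{tabular}{lcc}
 & NS & QM\\ \hline
Ref.~\cite{Reply}, individual attacks & 0.881 & 0.841\\
I, secure above & 0.845 & 0.824\\
I, no key below & 0.839 & 0.820\\
II, exact & $\frac56$ & $\frac12+\frac1{\sqrt{10}}$\\
III, secure above & 0.799 & 0.794
\end{tabular}
\end{ruledtabular}
\end{table}

For a perfect singlet in variant III the condition is just $f(\beta_Q)<\frac34$. This is sharp, since at $f=\frac34$ Eve may hold a copy of every $A$. With NS-monogamy, variant III tolerates $\mathcal V>0.844$. The one-way protocols of \cite{AMP} need $\mathcal V>0.866$, although they assume no-signaling and individual attacks.

We now show that little or nothing can be gained in variants I and II. We take isotropic correlations with $0<c<1$, let Alice announce her settings, and allow any further public discussion.

Condition (\ref{two}) is the one originally stated in \cite{Paw} and replaced in \cite{Reply}. Under the assumptions of variant II it is also necessary. With probability $c$ let $A$ be uniform, let $B=A\oplus ab$, and give $A$ to Eve. Otherwise let $A,B$ be independent and uniform, and tell Eve so. Her CHSH value with either party is at most $\frac12+\frac c4$, for each setting of the other. The attack is thus allowed if $D\ge c$. Given $a$ and her data, Alice and Bob are independent, so no key can be distilled \cite{Maurer}.

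Under the assumptions of variant I the original condition is not sufficient. We show that the key rate vanishes if
\begin{equation}\label{nokey}
D\ge\frac{8c^2}{1+7c},
\end{equation}
where the right side is smaller than $c$. For NS-monogamy this means $\beta\le(7+\sqrt5)/11$, which is above $\frac56$. We use the mechanism behind the recent proof that bound information exists \cite{PGR}. Let $G$ and $J$ be outputs of two channels with input $(X,Y)$. Suppose that $H(G)-H(J)$ is concave in the input distribution, so that the first channel is less noisy. Then the key rate against $G$ is at most $I(X:Y|J)$ \cite{GGK,PGR}.

Here put $Y=(-1)^{B\oplus ab}$, which Bob can compute. Independently of the settings, the source picks one of four cases. Cases 1 and 4 have probability $c/2$ each, and give $X=Y=1$ and $X=Y=-1$. Cases 2 and 3 have probability $(1-c)/2$ each, and give $Y=1$ and $Y=-1$ with $X$ uniform. Eve learns the case, except that weight $\omega/2$ of each of the cases 1 and 4 is reported as a common symbol $\perp$. We take $\omega=c(1-c)/(1+7c)$. Her CHSH value with Alice is at most $\frac12+\frac14(c-\omega)$, which (\ref{nokey}) allows.

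Let $J$ take the values 12, 23 and 34. Case 1 gives 12 and case 4 gives 34. Case 2 gives 12 or 23, and case 3 gives 23 or 34, with equal probabilities. Then $I(X:Y|J)=0$.

It remains to check concavity. Multiply the distribution of $(X,Y)$ by $w+t\varphi$, where $w>0$ and normalization is kept. The probability of case $j$ is multiplied by $w_j+t\varphi_j$, where the index denotes the mean in that case. Note that $w_2\ge w_1/2$ and $w_3\ge w_4/2$. Put $\rho_j=\varphi_j/w_j$, and consider $-d^2H/dt^2$ at $t=0$ for the label of the case. A symbol that merges weights $p_i,p_j$ of two cases lowers this quantity by
\begin{equation}
\frac{(\rho_i-\rho_j)^2}{1/(p_iw_i)+1/(p_jw_j)}.
\end{equation}
For $G$ there is one such term, with numerator $(\rho_1-\rho_4)^2$ and denominator $\frac2\omega(w_1^{-1}+w_4^{-1})$. For $J$ there are three, and their denominators add up to
\begin{equation}
\frac2c\Big(\frac1{w_1}+\frac1{w_4}\Big)+\frac8{1-c}\Big(\frac1{w_2}+\frac1{w_3}\Big)
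\le\frac2\omega\Big(\frac1{w_1}+\frac1{w_4}\Big).
\end{equation}
By the Cauchy-Schwarz inequality the three terms together are at least as large as the single one. Hence $H(G)-H(J)$ is concave, which proves the claim.

{\it Delayed measurements} - Universal composability without any restriction lets Eve keep her system until the protocol ends. We now construct a theory in which NS-monogamy holds and yet no quantum protocol is secure in this sense. As in \cite{Paw}, a theory is specified by the resources it gives to three parties. The idea of slightly biasing a source towards one value of the key goes back to \cite{SV}, and was used against privacy amplification in \cite{AT}. The difficulty here is to respect monogamy for every procedure of Alice and Bob.

Alice and Bob share any quantum state and apply any finite sequence of local operations to it. Eve holds a single system, which she can measure once, at any time. Her input $z$ has two parts. One is a {\it plan}, a finite rule that gives Alice's next operation as a function of her earlier outcomes. The other is a function $k$ of the outcomes of the plan, with $|k|\le1$.

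Let $\mu_z$ be the quantum expectation of $k$ if Alice were to complete the plan, conditioned on all outcomes of Alice and Bob so far. If Alice departs from the plan, $\mu_z$ keeps from then on the value it had just before. Eve gets $G=\pm1$ with probability
\begin{equation}\label{probe}
\tfrac12\big(1+\tfrac19G\mu_z\big),
\end{equation}
and this has no effect on later outcomes. Whatever the parties do, $\mu_z$ is a martingale. For a step of the plan this is the law of total expectation, for an operation of Bob it is quantum no-signaling, and otherwise $\mu_z$ does not change.

{\it In this theory NS-monogamy holds with any of the three parties as the common one, for all local procedures, and after any preparation with communication and post-selection.} The relation is linear, so we may condition on the entire history before the CHSH inputs arrive. If Eve has already measured, the game is an ordinary quantum one. Otherwise the martingale property makes $P(G|z)$ independent of $a,b$, and (\ref{probe}) gives
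\begin{equation}\label{ratio}
\frac45\le\frac{P(G|A,B,a,b,z)}{P(G|z)}\le\frac54.
\end{equation}

Write $Q_{\cA\cB}=8\beta(\cA,\cB)-4$, so that NS-monogamy reads $Q_{\cA\cB}+Q_{\cA\cE}\le4$. Let $u_a$ be the mean of $(-1)^A$ for setting $a$, and put $s=|u_0|+|u_1|$. Fix $b$, and apply (\ref{ratio}) to the less likely value of $A$. It shows that conditioning on $G$ changes $u_a$ by at most $(1-|u_a|)/4$. So it changes $u_0\pm u_1$ by a variable of mean zero and modulus at most $w=(2-s)/4$. Eve's contribution to $Q_{\cA\cE}$ for $e=0,1$ is at most the mean modulus of the conditional value of $u_0\pm u_1$. By convexity,
\begin{align}
Q_{\cA\cE}&\le\max\{|u_0+u_1|,w\}+\max\{|u_0-u_1|,w\}\nonumber\\
&\le\max\big\{2|u_0|,\ 2|u_1|,\ 2w,\ \tfrac12+\tfrac34s\big\}.\label{cases}
\end{align}
The first two values are reached by an Eve who answers deterministically, so they obey monogamy because quantum mechanics does. The third does too, since $2w\le1$ and $Q_{\cA\cB}\le2\sqrt2$. For the last we need the quantum inequality
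\begin{equation}\label{tilt}
Q_{\cA\cB}+\tfrac34s\le\tfrac72.
\end{equation}

To prove it, dilate to a pure state $\psi$ and observables $\hat A_a,\hat B_b$ with eigenvalues $\pm1$. We may assume $u_a\ge0$, because changing the sign of $\hat A_a$ only relabels Bob's observables. The operators $Z_\pm=(\hat A_0\pm\hat A_1)/2$ anticommute and satisfy $Z_+^2+Z_-^2=1$. The left side of (\ref{tilt}) is $2\langle W\rangle$, where
\begin{align}
W&=Z_+(\hat B_0+\tfrac34)+Z_-\hat B_1,\\
W^2&=\tfrac{49}{16}-3Z_+^2\Pi-\tfrac{33}{16}Z_-^2-2Z_+Z_-[\Pi,\hat B_1],
\end{align}
and $\Pi=(1-\hat B_0)/2$. Put $n_+=\|Z_+\Pi\psi\|$ and $n_-=\|Z_-\psi\|$. By the Cauchy-Schwarz inequality,
\begin{equation}
\langle W^2\rangle\le\tfrac{49}{16}-3n_+^2-\tfrac{33}{16}n_-^2+4n_+n_-\le\tfrac{49}{16}.
\end{equation}
This proves (\ref{tilt}). The same argument applies with Alice and Bob exchanged. Finally (\ref{cases}) gives $Q_{\cA\cE}\le2$, and likewise $Q_{\cB\cE}\le2$, which is monogamy with Eve as the common party.

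Now take any protocol in which Alice and Bob measure a shared quantum state and communicate publicly. It may use any Bell test and any post-processing. Suppose that the transcript $t$ determines Alice's plan, as it does when her settings are announced. Every other protocol takes this form if the coins that choose her undisclosed settings are counted among her quantum measurements. Suppose also that on honest devices it gives equal keys, without aborting, with probability at least $1-\epsilon\ge\frac12$.

Let $\chi_A,\chi_B=\pm1$ encode the first bits of the two keys, with value 0 on abort. Let $o$ be Alice's outcomes, and define $k_t(o)=\langle\chi_A|o,t\rangle$. Eve supplies honest devices, waits until the end, and enters the plan and $k_t$. Then $\mu_z=k_t(o)$ and $\langle G\chi_A\rangle=\langle k_t^2\rangle/9$.

The joint probability of a run is a product of a function of $(o,t)$ and Alice's remaining coins, and a function of $(o,t)$ and Bob's data. So $\chi_A$ and $\chi_B$ are independent given $(o,t)$, and
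\begin{equation}
1-2\epsilon\le\langle\chi_A\chi_B\rangle=\langle k_t\chi_B\rangle\le\sqrt{\langle k_t^2\rangle}.
\end{equation}
An ideal key has $\langle G\chi_A\rangle=0$. {\it The distance of the real key from an ideal one is therefore at least $(1-2\epsilon)^2/18$, however many rounds are used.}

The same attack shows that the timing condition in our main result is needed for every $f$. For each fixed $z$, the distribution of $(\mathbf R,G)$ is at most $\frac{10}9$ times the one in which $G$ is an independent coin. For honest devices with unbiased outcomes, (\ref{M}) thus holds for each $z$ even with $f\equiv\frac12$.

{\it Discussion} - Whether monogamy is enough for cryptography depends on when Eve measures. If she does so before the public discussion, monogamy of the observed CHSH values gives a composable key at a positive rate, even when the devices signal and have memory. If she can wait, NS-monogamy does not protect a single bit.

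One might try to save the conjecture by requiring NS-monogamy for every way of grouping systems into three parties, which our theory does not satisfy. But that requirement already implies no-signaling. Suppose that Bob can guess $a$ with probability above $\frac12$. Let Alice and Eve output 0, and let Bob output $b$ times his guess. Then $\beta(\cA,\cE)=\frac34$ and $\beta(\cA,\cB)>\frac34$.

Monogamy is also weaker than no-signaling against individual attacks. With no-signaling the CHSH protocol gives a key for $\beta>0.809$ \cite{Scarani}, while we have shown that NS-monogamy gives none for $\beta\le\frac56$.

Two quantitative questions remain open. The exact critical value of variant I is known only to lie between 0.839 and 0.845. Also, our key rates are very small, because of the strong noise, the long blocks and the sparse sampling, and we have not tried to optimize them.

\end{document}
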